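\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CM}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}[3]{\|#1\|_{#2\text{-}\mathrm{var},#3}}

\begin{document}

\title[An optimal bound for rough SPDEs]{An optimal a priori bound for rough stochastic partial differential equations with bounded diffusion}
\author{Claude}
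\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semilinear parabolic rough partial differential equations with a bounded diffusion coefficient and a drift of linear growth. The integrable a priori bound of Ghani Varzaneh and Riedel is exponential in a number of greedy points. We replace it by a bound that is at most linear in such a number and polynomial in the rough path norm, with the best possible exponent. It holds for every admissible loss of spatial regularity and, for smooth coefficients, for rough paths of any H\"older regularity. For a fractional Brownian motion with Hurst parameter $H>\frac14$, we determine the optimal Weibull exponent for the tail of the solution. It equals $\min\{1+2H,2\}$ as long as the order of the drift is below an explicit threshold. Above that threshold it is strictly smaller when $H<\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

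The theory of Gerasimovi\v{c}s and Hairer \cite{GH19}, extended in \cite{GHT21}, gives a pathwise meaning to the rough partial differential equation (RPDE)
\begin{align}\label{eq}
\mathrm{d}Z_t=AZ_t\dd t+F(Z_t)\dd t+G(Z_t)\dd\X_t,\qquad Z_0=z\in\B_\alpha.
\end{align}
Here $\X$ is a $\gamma$-H\"older rough path and $A$ generates a parabolic semigroup on a scale of Banach spaces $(\B_\beta)$. The drift $F$ lowers the index of the scale by $\sigma<1$, and $G$ lowers it by $\eta<\gamma$. Global solutions were obtained in \cite{HN22}. Whether they have moments when $\X$ is Gaussian was asked already in \cite{GH19}.
\smallskip

In finite dimensions and for bounded vector fields, much more than moments is known. The solution grows at most linearly in the number of greedy points of Cass, Litterer and Lyons \cite{CLL13,FR13}, also in the presence of a drift of linear growth \cite{RS17}. For a fractional Brownian motion with $H\in(\frac14,\frac12]$ this gives the tail $\exp(-cR^{1+2H})$, cf.\ \cite{FGGR16,BNOT16}, which cannot be improved \cite{BG24,BGW26}. For RPDEs, Ghani Varzaneh and Riedel \cite[Theorem 2.13]{GVR23} proved a bound that is \emph{exponential} in a weighted number of greedy points, for $\gamma>\frac13$ and bounded or linear $G$. They deduce moments of all orders under a condition on the Cameron--Martin space, which for a fractional Brownian motion amounts to $\eta<H-\frac14$. The resulting tail estimate has the form $\exp(-c(\log R)^{\kappa})$. Their approach was carried over to non-autonomous equations in \cite{BGS25}. Blessing and Ghani Varzaneh \cite{BGV25} treat linear $G$ for $\gamma>\frac14$ and $\eta<\gamma$, and indicate an extension to nonlinear $G$. For linear $G$, exponential growth is unavoidable, as $\mathrm{d}Z=Z\dd\X$ shows. For bounded $G$, these results leave a gap of a full exponential to the finite-dimensional theory.
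\smallskip

We close this gap. Suppose that $G$ is bounded and regular on the scale down to $\B_{\alpha-\theta}$, where $\theta=2\gamma$ in the setting of \cite{GVR23}, and put $\mu=\min\{1,1+\theta-\sigma\}$. Our main result, Theorem \ref{thm:main}, states that
\begin{align*}
\sup_{t}|Z_t|_\alpha\lesssim|z|_\alpha+N_\mu(\X)^\mu\lesssim1+|z|_\alpha+\|\X\|_\gamma^{\mu/(\mu+\gamma-1)},
\end{align*}
where $N_\mu(\X)$ is a scale-invariant number of greedy points that does not depend on $\eta$. For $\gamma\in(\frac13,\frac12]$ we work under the hypotheses of \cite{GVR23}, and we bound the controlled rough path norm polynomially as well. Moments therefore exist for all $\eta<\gamma$, and no Gaussian structure is needed for them. If $G$ is smooth, any $\gamma\in(0,1)$ is allowed. For a fractional Brownian motion with $H\in(\frac14,1)$ we obtain in Theorem \ref{thm:tail} that
\begin{align*}
\P\Big(\sup_t|Z_t|_\alpha>R\Big)\le Ce^{-cR^{\nu}},\qquad\nu=2-\frac{(1-2H)_+}{\mu}.
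\end{align*}
Theorem \ref{thm:sharp} shows that both $\mu/(\mu+\gamma-1)$ and $\nu$ are attained, for all values of the parameters. Thus the loss of regularity in the diffusion has no effect on the tail. The loss in the drift does: if $\sigma>\theta$ and $H<\frac12$, the finite-dimensional exponent $1+2H$ fails.
\smallskip

The proof splits $Z$ into the ordinary rough integral $Y=\int G(Z)\dd\X$ and a remainder $U$ of complementary Young regularity. This is possible because an inequality of Landau--Kolmogorov type forces the derivatives of a bounded $G$ to gain spatial regularity. We then count the greedy points of $\X$ and $U$ together, on all time scales at once. The count for $U$ is estimated by a convex version of the accumulated local variation of \cite{CLL13}, which behaves well under convolution, and this leads to a linear inequality for the joint count. No estimate is iterated from one greedy interval to the next, so no exponential appears. Writing the convolution by partial integration is a familiar device, cf.\ \cite{PV14}. The passage to Gaussian tails by Borell's inequality follows \cite{CLL13}, and oscillating Cameron--Martin paths were used for lower bounds in \cite{BG24,BGW26}.
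\smallskip

Three limitations should be mentioned. If $\sigma=\theta$ and $\B_{\alpha-\theta}$ is not a Hilbert space, we obtain the two exponents only up to an arbitrarily small loss. Optimality is claimed for the supremum norm, not for the controlled rough path norm. Finally, as in \cite{GVR23}, boundedness of $G$ on the scale is a real restriction, which composition operators do not satisfy in general. For scalar equations with such operators, polynomial bounds are derived from the comparison principle in \cite{ES26}.

\subsection*{Notation and basic definitions}

We work on $[0,T]$ with $T\le1$; longer horizons are reduced to this case by rescaling time. Intervals are compact subintervals of $[0,T]$ of positive length $|I|$. Constants, including those hidden in $\lesssim$, depend only on the data in Assumption \ref{ass} and on $\mu$, unless stated otherwise. They do not depend on $T$, $z$ or $\X$. The class $C_b^k$ consists of the bounded maps with bounded continuous Fr\'echet derivatives up to order $k$. For a path $f$ we write $f_{s,t}=f_t-f_s$, and for any two-parameter function,
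\begin{align*}
\|f\|_\kappa=\sup_{s<t}\frac{|f_{s,t}|}{(t-s)^\kappa},\qquad\var{f}{r}{I}=\sup_\pi\Big(\sum_{[s,t]\in\pi}|f_{s,t}|^r\Big)^{1/r},
\end{align*}
where $\pi$ runs over the partitions of $I$. The target space is added as a subscript where necessary.

Put $p=1/\gamma$. For a $\gamma$-H\"older rough path $\X=(1,X^1,\dots,X^{\lfloor p\rfloor})$ over $\R^d$, cf.\ \cite{FV10,FH20}, these quantities are formed with $|\X_{s,t}|=\max_k(k!\,|X^k_{s,t}|)^{1/k}$. By Chen's relation, $|\X_{s,t}|\le|\X_{s,u}|+|\X_{u,t}|$. We write $X=X^1$ and $\mathbb{X}=X^2$. For a continuous path or rough path $f$ of finite $r$-variation, $\var{f}{r}{I}^r$ is continuous and superadditive in $I$. Hence $I$ can be cut into at most $k$ intervals $J$ with
\begin{align}\label{split}
\var{f}{r}{J}\le k^{-1/r}\var{f}{r}{I}.
\end{align}

\subsection*{Review on rough partial differential equations}

Let $(\B_\beta,|\cdot|_\beta)_{\beta\in\R}$ be a monotone family of interpolation spaces \cite[Definition 2.1]{GHT21}. Thus the $\B_\beta$ are separable Banach spaces, $\B_{\beta'}\subset\B_\beta$ densely and continuously for $\beta\le\beta'$, and $|x|_{(1-\lambda)\beta+\lambda\beta'}\lesssim|x|_\beta^{1-\lambda}|x|_{\beta'}^\lambda$ for $\lambda\in[0,1]$.

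\begin{assumption}\label{ass}
Let $0\le\eta<\gamma<1$, $0\le\sigma<1$ and $\max\{\gamma,1-\gamma\}<\theta\le1$.
\begin{itemize}
\item $F\colon\B_\alpha\to\B_{\alpha-\sigma}$ is Lipschitz on bounded sets and $|F(x)|_{\alpha-\sigma}\lesssim1+|x|_\alpha$.
\item The semigroup $(S_t)$ generated by $A$ is strongly continuous on $\B_\beta$ for $\min\{\alpha-\theta-\eta,\alpha-\sigma\}\le\beta\le\alpha$. For such $\beta$, for $\kappa\in[0,1)\cup\{\theta\}$ with $\beta+\kappa\le\alpha$, and for bounded $t>0$,
\begin{align}\label{sem}
|S_tx|_{\beta+\kappa}\lesssim t^{-\kappa}|x|_\beta,\qquad|S_tx-x|_\beta\lesssim t^\kappa|x|_{\beta+\kappa}.
\end{align}
\item One of the following holds.
\begin{itemize}
\item[(A)] $\gamma\in(\frac13,\frac12]$, $\theta=2\gamma$, and $G\in C_b^3(\B_{\alpha-i\gamma};\B^d_{\alpha-i\gamma-\eta})$ for $i=0,1,2$.
\item[(B)] $\X$ is weakly geometric, $G\in C_b^\infty(\B_{\alpha-\theta};\B^d_{\alpha-\theta-\eta})$, and $G(\B_\alpha)$ is bounded in $\B^d_{\alpha-\eta}$.
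\end{itemize}
\end{itemize}
\end{assumption}

Case (A) is the bounded case of \cite[Theorem 2.13]{GVR23}.\footnote{The value $\kappa=1$ enters there only for $\gamma=\frac12$, where it is needed for $S_\cdot z$ to belong to the solution space.} With $Z^\#_{s,t}=Z_{s,t}-G(Z_s)X_{s,t}$, a solution is then a path $Z\in C([0,T];\B_\alpha)$ for which
\begin{align*}
\|Z\|_{\mathcal D}\coloneqq\sup_t|Z_t|_\alpha+\sup_t|G(Z_t)|_{\alpha-\gamma}+\|G(Z)\|_{\gamma,\B_{\alpha-2\gamma}}+\|Z^\#\|_{\gamma,\B_{\alpha-\gamma}}+\|Z^\#\|_{2\gamma,\B_{\alpha-2\gamma}}
\end{align*}
is finite and
\begin{align}\label{mild}
Z_t=S_tz+\int_0^tS_{t-u}F(Z_u)\dd u+\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}S_{t-u}\Xi_{u,v}.
\end{align}
Here $\pi$ is a partition of $[0,t]$, $\Xi_{u,v}=G(Z_u)X_{u,v}+G^{(2)}(Z_u)\mathbb{X}_{u,v}$ and $G^{(2)}(x)=DG(x)G(x)$. There is a unique maximal solution, and it is global unless $|Z_t|_\alpha$ becomes unbounded \cite{GHT21,HN22}.

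In case (B) we will construct the solution from the following classical result.

\begin{proposition}\label{prop:rde}
Let $V\subset E$ be continuously embedded Banach spaces, $G\in C_b^\infty(E;V^d)$, and let $\gamma,\theta$ be as above. For every weakly geometric $\gamma$-H\"older rough path $\X$ and every $U\in C^\theta([0,T];E)$, the equation
\begin{align}\label{rde}
\mathrm{d}Y_t=G(Y_t+U_t)\dd\X_t,\qquad Y_0=0,
\end{align}
has a unique solution $Y=\mathcal Y(\X,U)\in C^\gamma([0,T];V)$. For fixed $U_0$, the map $\mathcal Y$ is Lipschitz with respect to $\sum_k\|X^k-\tilde X^k\|_{k\gamma}+\|U-\tilde U\|_\theta$ on every set on which $\|\X\|_\gamma+\|U\|_\theta$ is bounded, uniformly in $U_0$ and $T\le1$.
\end{proposition}

Equation \eqref{rde} is read as a rough differential equation for $(Y,U)$ driven by the Young pairing of $\X$ and $U$. This is the rough path associated with the almost multiplicative functional $\X_{s,t}\otimes\exp(U_{s,t})$, cf.\ \cite{Lyo98,LV06}. The proposition is Lyons' theorem for that driver, together with the local Lipschitz continuity of the pairing and of the solution map. For the latter in Banach spaces and for arbitrary $\gamma$, see \cite{BG22}.

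\section{An optimal a priori bound}

Assumption \ref{ass} is in force from now on. We set
\begin{align}\label{mu}
\mu=\min\{1,1+\theta-\sigma\},
\end{align}
with one exception: if $\sigma=\theta$ and $\B_{\alpha-\theta}$ is not a Hilbert space, $\mu$ denotes an arbitrary number in $(\theta,1)$. In every case $\theta\le\mu\le1$, so that $b\coloneqq\mu+\gamma-1>0$. We also put $r=1/\theta$, $\epsilon=(\gamma-\eta)/2$ and
\begin{align*}
V=\B_{\alpha-\gamma+\epsilon}\ \subset\ W=\B_{\alpha-\theta+\epsilon}\ \subset\ E=\B_{\alpha-\theta}.
\end{align*}

We begin with the gain of regularity that comes from the boundedness of $G$.

\begin{lemma}\label{lem:LK}
In case (A), $G$ is bounded from $E$ to $V^d$ and belongs to $C_b^1(E;W^d)$ and to $C_b^2(\B_{\alpha-\gamma};W^d)$. In case (B), $G\in C_b^\infty(E;V^d)$.
\end{lemma}

\begin{proof}
We show that if $G\in C_b^k(E;\B^d_{\alpha-\eta-\theta})$ and $G(\B_\alpha)$ is bounded in $\B^d_{\alpha-\eta}$, then
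\begin{align}\label{LK}
G\in C_b^j(E;\B^d_{\alpha-\eta-\lambda\theta})\qquad\text{whenever }j/k<\lambda<1.
\end{align}
Fix $\lambda'\in(j/k,\lambda)$ and $i\le j$. Choose $c_0,\dots,c_{k-1}$ such that $\sum_lc_lP(l)=P^{(i)}(0)$ for all polynomials $P$ of degree less than $k$. For $x,v\in\B_\alpha$ with $|v|_E=1$, put $\Delta_h=h^{-i}\sum_lc_lG(x+lhv)$. Boundedness and Taylor's formula give
\begin{align*}
|\Delta_h|_{\alpha-\eta}\lesssim h^{-i},\qquad|\Delta_h-D^iG(x)[v,\dots,v]|_{\alpha-\eta-\theta}\lesssim h^{k-i}.
\end{align*}
By interpolation, $|\Delta_h-\Delta_{h/2}|_{\alpha-\eta-\lambda'\theta}\lesssim h^{\lambda'k-i}$, which is summable over $h=1,\frac12,\frac14,\dots$ Hence $|D^iG(x)[v,\dots,v]|_{\alpha-\eta-\lambda'\theta}\lesssim1$. By polarization and density, $D^iG(x)$ is a bounded $i$-linear map from $E$ to $\B^d_{\alpha-\eta-\lambda'\theta}$, uniformly in $x\in\B_\alpha$.

With target space $\B^d_{\alpha-\eta-\theta}$, the map $x\mapsto D^iG(x)$ is Lipschitz for $|\cdot|_E$. Interpolating again, it is bounded and H\"older continuous for $|\cdot|_E$ with target space $\B^d_{\alpha-\eta-\lambda\theta}$, first on $\B_\alpha$ and then on $E$ by density. The fundamental theorem of calculus now shows that these maps are the Fr\'echet derivatives of $G$ in the stronger norm. This proves \eqref{LK}.

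The space $V$ corresponds to $\lambda=\epsilon/\theta$. This gives the claim in case (B), where $k$ is arbitrary, and the first claim in case (A). In case (A), $W$ corresponds to $\lambda=(\gamma+\epsilon)/(2\gamma)>\frac13$, which gives the second claim. The third holds because $\B_{\alpha-\gamma-\eta}\subset W$.
\end{proof}

The next two lemmas collect what we need about the semigroup and the drift.

\begin{lemma}\label{lem:sem}
For $k\in\{1,2\}$, $\beta\in[\alpha-\theta,\alpha]$, $\beta'\in[\alpha-\max\{\theta,\sigma\},\alpha]$ and $0<a\le2$,
\begin{align*}
|A^kS_ax|_\beta\lesssim a^{\beta'-\beta-k}|x|_{\beta'}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{sem}, $\|(S_h-\mathrm{id})S_{a/2}\|_{\mathcal L(E)}\lesssim(h/a)^\theta$. The operators $P_h=h^{-1}(S_h-\mathrm{id})S_a$ satisfy $P_{2h}-P_h=(2h)^{-1}(S_h-\mathrm{id})^2S_a$, which has norm $\lesssim h^{2\theta-1}a^{-2\theta}$. Since $2\theta>1$, we can sum over $h=2^{-i}a$. As $A$ is closed, we get $\|AS_a\|_{\mathcal L(E)}\lesssim1/a$.

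Write $\beta'=\alpha-\theta+\kappa$. We claim that $|AS_ax|_E\lesssim a^{\kappa-1}|x|_{\beta'}$. For $\kappa\le0$ this follows from $AS_a=AS_{a/2}S_{a/2}$, and for $\kappa=1$ directly from \eqref{sem}. For $0<\kappa<1$, sum the bound $|AS_t(\mathrm{id}-S_t)x|_E\lesssim t^{\kappa-1}|x|_{\beta'}$ over $t=2^ia\le2$. The general case follows from $A^kS_a=S_{a/3}(A^{k-1}S_{a/3})(AS_{a/3})$.
\end{proof}

To count greedy points we use the function
\begin{align*}
\phi(x)=x^r\quad(0\le x\le1),\qquad\phi(x)=1+r(x-1)\quad(x\ge1).
\end{align*}
It is convex and increasing, and it satisfies
\begin{align}\label{phi}
\phi(cx)\le\max\{c,c^r\}\phi(x),\qquad\phi(x+y)\lesssim\phi(x)+\phi(y),\qquad\phi(x)\le rx^\kappa\quad(1\le\kappa\le r).
\end{align}
For an $E$-valued path $f$ we define
\begin{align*}
\Phi_I(f)=\sup_\pi\sum_{[s,t]\in\pi}\phi\big(|I|^{-\theta}|f_{s,t}|_E\big),
\end{align*}
the supremum being taken over the partitions of $I$.

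\begin{lemma}\label{lem:drift}
Let $f\in C([0,T];\B_{\alpha-\sigma})$, $M=\sup_t|f_t|_{\alpha-\sigma}$ and $\J f_t=\int_0^tS_{t-u}f_u\dd u$. Then, for all $I$,
\begin{align*}
\|S_\cdot z\|_{\theta,E}+\Phi_I(S_\cdot z)\lesssim|z|_\alpha,\qquad\|\J f\|_{\theta,E}\lesssim M,\qquad\Phi_I(\J f)\lesssim M^{1/\mu}.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sem}, the total variation of $S_\cdot z$ on $I$ is $\lesssim|z|_\alpha\int_Ia^{\theta-1}\dd a\lesssim|I|^\theta|z|_\alpha$. This gives the first bound.

If $\sigma=\theta$ and $E$ is a Hilbert space, we use de Simon's theorem \cite{dS64}: for an analytic semigroup on a Hilbert space, $f\mapsto\frac{\mathrm{d}}{\mathrm{d}t}\J f$ is bounded on $L^m([0,1];E)$ for $1<m<\infty$. With $m=1/(1-\theta)$, H\"older's inequality bounds the total variation of $\J f$ on $I$ by $C|I|^\theta M$, and both claims follow.

In all other cases, \eqref{sem} and Lemma \ref{lem:sem} give, for $h=t-s$,
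\begin{align*}
|(\J f)_{s,t}|_E\lesssim M\int_0^ha^{-(\sigma-\theta)_+}\dd a+M\int_0^1\min\{a^{-(\sigma-\theta)_+},ha^{\theta-\sigma-1}\}\dd a\lesssim Mh^\mu.
\end{align*}
Since $\mu\ge\theta$, this bounds $\|\J f\|_{\theta,E}$. By \eqref{phi} with $\kappa=1/\mu$, also $\Phi_I(\J f)\lesssim M^{1/\mu}|I|^{1-\theta/\mu}\le M^{1/\mu}$.
\end{proof}

The increments of our rough integral will have a leading part in $V$ and a smaller part in $W$. For $x\in W$ and $a>0$ we therefore introduce the norms
\begin{align*}
|x|_{(a)}=\inf\{a^{\theta-\gamma}|v|_V+|w|_W:\ x=v+w\},
\end{align*}
which increase with $a$. For $k,\beta,a$ as in Lemma \ref{lem:sem}, we have
\begin{align}\label{semK}
|A^kS_ax|_\beta\lesssim a^{\alpha-\theta+\epsilon-\beta-k}|x|_{(a)},\qquad|S_ax|_\alpha\lesssim a^{\epsilon-\theta}|x|_{(a)}.
\end{align}
Let $Y\in C([0,T];W)$ with $Y_0=0$, extended by zero to negative times. We set
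\begin{align*}
y(I)=\sup_{s,t\in I}|Y_{s,t}|_{(|I|)},\qquad[Y]=\sup_I\frac{y(I)}{|I|^\theta},\qquad\K Y_t=\int_0^tAS_{t-u}Y_u\dd u.
\end{align*}
The integral converges absolutely in $E$, and $[Y]\le\|Y\|_{\gamma,V}$. Let $\mathcal Q_j$ be the partition of $[0,T]$ into intervals of length $a_j=2^{-j}T$, and let $Q_j(s)\in\mathcal Q_j$ contain $s$. For $Q\in\mathcal Q_j$, let $\bar y(Q)$ be the sum of $y(Q')$ over the at most three $Q'\in\mathcal Q_j$ that meet $Q$.

\begin{lemma}\label{lem:conv}
Suppose that $[Y]<\infty$.
\begin{itemize}
\item[(i)] The Riemann--Stieltjes integral $\int_0^tS_{t-u}\dd Y_u$ exists in $E$ and equals $Y_t+\K Y_t$. For $0<h\le T$,
\begin{align}\label{ibp}
\int_{t-h}^tS_{t-u}\dd Y_u=S_hY_{t-h,t}-\int_0^hAS_aY_{t-a,t}\dd a.
\end{align}
\item[(ii)] For $s<t$,
\begin{align}\label{incr}
|(\K Y)_{s,t}|_E\lesssim\sum_{j:\,a_j\ge t-s}a_j^\epsilon\,\frac{t-s}{a_j}\,\bar y(Q_j(s)).
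\end{align}
\item[(iii)] $Y+\K Y\in C([0,T];\B_\alpha)$ and $\sup_t|Y_t+\K Y_t|_\alpha+\|\K Y\|_{\theta,E}\lesssim T^\epsilon[Y]$.
\end{itemize}
\end{lemma}

\begin{proof}
Summation by parts gives
\begin{align*}
\sum_{[u,v]\in\pi}S_{t-u}Y_{u,v}=Y_t+\sum_{[u,v]\in\pi}\int_u^vAS_{t-\tau}Y_v\dd\tau.
\end{align*}
Since $\|AS_a\|_{\mathcal L(W,E)}\lesssim a^{\epsilon-1}$, this converges to $Y_t+\K Y_t$. The same computation on $[t-h,t]$, combined with $\int_0^hAS_ax\dd a=S_hx-x$, yields \eqref{ibp}.

For (ii), let $h=t-s$. Start both integrals $\K Y_t$ and $\K Y_s$ at time $s-T$ and write $Y_u=Y_s+Y_{s,u}$. This gives
\begin{align*}
(\K Y)_{s,t}=\int_s^tAS_{t-u}Y_{s,u}\dd u-\int_0^T(AS_{a+h}-AS_a)Y_{s-a,s}\dd a+(S_{T+h}-S_T)Y_s.
\end{align*}
Note that $|Y_{s,u}|_{(a_j)}\le\bar y(Q_j(s))$ whenever $|u-s|\le a_j$. Let $i$ be the largest index with $a_i\ge h$, so that $h/a_i>\frac12$. By \eqref{semK}, the first integral and the part $a\le a_i$ of the second are $\lesssim a_i^\epsilon\bar y(Q_i(s))$. For $j<i$ and $a_{j+1}<a\le a_j$, the second integrand is $\lesssim ha^{\epsilon-2}\bar y(Q_j(s))$, by \eqref{semK} with $k=2$. Its integral is bounded by the $j$-th term of \eqref{incr}. The last summand is $\lesssim hT^{\epsilon-1}y([0,T])$, which is the term $j=0$.

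For (iii), take $h=T$ in \eqref{ibp}. By \eqref{semK}, the first term has $\B_\alpha$-norm $\lesssim T^\epsilon[Y]$ and the integrand has $\B_\alpha$-norm $\lesssim a^{\epsilon-1}[Y]$. Continuity follows by dominated convergence. Finally, inserting $\bar y(Q_j(s))\le3[Y]a_j^\theta$ and $h/a_j\le(h/a_j)^\theta$ into \eqref{incr} gives the H\"older bound.
\end{proof}

\begin{definition}
In case (B), we call $Z\in C([0,T];\B_\alpha)$ a solution of \eqref{eq} if $Z=Y+U$, where $U\in C^\theta([0,T];E)$, $Y=\mathcal Y(\X,U)$ and
\begin{align}\label{U}
U=S_\cdot z+\J F(Z)+\K Y.
\end{align}
\end{definition}

This is the usual mild formulation. Indeed, $Y=\int G(Z)\dd\X$, and \eqref{U} says that $Z_t=S_tz+\J F(Z)_t+\int_0^tS_{t-u}\dd Y_u$. The increment $Y_{u,v}$ differs from its Euler expansion of order $\lfloor p\rfloor$ by $o(v-u)$, so the last integral is the limit of compensated Riemann sums, as in \eqref{mild}.

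\begin{lemma}\label{lem:local}
In case (B), there is a unique maximal solution, and it is global unless $|Z_t|_\alpha$ becomes unbounded.
\end{lemma}

\begin{proof}
Consider paths $Y$ with $Y_0=0$ and $\|Y\|_{\gamma,V}\le\varrho$, where $T^\epsilon\varrho\le1$. By Lemma \ref{lem:conv}(iii) and the singular Gr\"onwall lemma \cite[Lemma 7.1.1]{Hen81}, the Volterra equation $Z=S_\cdot z+\J F(Z)+Y+\K Y$ has a unique solution in $C([0,T];\B_\alpha)$. It satisfies $\sup|Z|_\alpha\lesssim1+|z|_\alpha$, and for two such paths $\sup|Z-\tilde Z|_\alpha\le C_zT^\epsilon\|Y-\tilde Y\|_{\gamma,V}$, where $C_z$ depends on a bound for $|z|_\alpha$. Define $U(Y)$ by \eqref{U}. By Lemmas \ref{lem:drift} and \ref{lem:conv},
\begin{align*}
\|U(Y)\|_{\theta,E}\lesssim1+|z|_\alpha,\qquad\|U(Y)-U(\tilde Y)\|_{\theta,E}\le C_zT^\epsilon\|Y-\tilde Y\|_{\gamma,V}.
\end{align*}
By Lemma \ref{lem:LK} and Proposition \ref{prop:rde}, $Y\mapsto\mathcal Y(\X,U(Y))$ maps the ball into itself for all large $\varrho$, and it is then a contraction for small $T$. Both choices depend only on bounds for $|z|_\alpha$ and $\|\X\|_\gamma$. Solutions can be restricted and concatenated, so the claim follows.
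\end{proof}

The next proposition contains all that we need from rough integration. It has the same form in both cases.

\begin{proposition}\label{prop:local}
Let $Z$ be a solution on $[0,T]$. Then $Z=Y+U$, where $Y\in C([0,T];W)$, $Y_0=0$, $[Y]<\infty$, and $U\in C^\theta([0,T];E)$ satisfies \eqref{U}. Moreover, $Y_{s,t}=v_{s,t}+w_{s,t}$ with $v$ taking values in $V$ and $w$ in $W$, and there is a constant $\chi_0\in(0,1]$ with the following property. If $x\coloneqq\var{\X}{p}{J}\le\chi_0$, and in case (B) also $\var{U}{r}{J}\le1$, then
\begin{align}\label{vw}
\var{v}{p}{J}\lesssim x,\qquad\var{w}{r}{J}\lesssim x^{\theta/\gamma}+x\var{U}{r}{J}.
\end{align}
Here $v$, $w$ and $U$ are measured in $V$, $W$ and $E$, respectively.
\end{proposition}

\begin{proof}
In case (B), take $w=0$. We may assume $x>0$, since otherwise $Y$ is constant on $J$. Reparametrize $J=[s_0,t_0]$ by
\begin{align*}
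t\mapsto\tfrac13\Big(x^{-p}\var{\X}{p}{[s_0,t]}^p+\var{U}{r}{[s_0,t]}^r+\frac{t-s_0}{|J|}\Big).
\end{align*}
Afterwards $\|\X\|_\gamma\le3x$ and $\|U\|_\theta\le3$, and $Y-Y_{s_0}$ solves \eqref{rde} with $U+Y_{s_0}$ in place of $U$. For the trivial rough path the solution is zero. The Lipschitz estimate in Proposition \ref{prop:rde} thus gives $\var{Y}{p}{J}\lesssim x$ in $V$.

In case (A), we use Lemma \ref{lem:LK} throughout. Let $e,e',g\in\B_{\alpha-\gamma}$ with $|g|_{\alpha-\gamma}\lesssim1$. Comparing derivatives with difference quotients of step $\tau>0$, we find
\begin{align*}
|(DG(e)-DG(e'))g|_W\lesssim\tau+\tau^{-1}|e-e'|_E.
\end{align*}
Also $|G(e)-G(e')|_E\lesssim\min\{1,|e-e'|_E\}$. Optimizing in $\tau$ gives the first bound in
\begin{align*}
|G^{(2)}(e)-G^{(2)}(e')|_W\lesssim\min\{|e-e'|_E^{1/2},\,|e-e'|_{\alpha-\gamma}\},
\end{align*}
and the second follows from the mean value theorem. We now pass from $Z_s$ to $Z_u$ through the point $Z_s+G(Z_s)X_{s,u}=Z_u-Z^\#_{s,u}$, measuring the first step in $\B_{\alpha-\gamma}$ and the second in $E$. This yields
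\begin{align*}
|G(Z_u)-G(Z_s)-G^{(2)}(Z_s)X_{s,u}|_W&\lesssim|X_{s,u}|^2+|Z^\#_{s,u}|_E,\\
|G^{(2)}(Z_u)-G^{(2)}(Z_s)|_W&\lesssim|X_{s,u}|+|Z^\#_{s,u}|_E^{1/2}.
\end{align*}
By Chen's relation, the two expressions on the left are the coefficients of $X_{u,t}$ and $\mathbb{X}_{u,t}$ in $\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}$. Therefore
\begin{align*}
|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|_W\lesssim\Gamma_{s,t}\coloneqq\var{\X}{p}{[s,t]}^3+\var{\X}{p}{[s,t]}\var{Z^\#}{r}{[s,t]},
\end{align*}
where $Z^\#$ is measured in $E$. Since $r=p/2$, each summand of $\Gamma$ is the $3\gamma$-th power of a superadditive function that is $O(t-s)$, and $3\gamma>1$. The sewing lemma provides $Y\in C([0,T];W)$ with $Y_0=0$ and $|Y_{s,t}-\Xi_{s,t}|_W\lesssim\Gamma_{s,t}$.

Put $v_{s,t}=G(Z_s)X_{s,t}$ and $w_{s,t}=Y_{s,t}-v_{s,t}$. Then $|v_{s,t}|_V\lesssim|X_{s,t}|$ and $|w_{s,t}|_W\lesssim|\mathbb{X}_{s,t}|+\Gamma_{s,t}$, so $[Y]<\infty$. We may replace $\Xi_{u,v}$ by $Y_{u,v}$ in \eqref{mild}. Hence $U=Z-Y$ satisfies \eqref{U}, and it is $\theta$-H\"older in $E$ by Lemmas \ref{lem:drift} and \ref{lem:conv}. As $Z^\#_{s,t}=w_{s,t}+U_{s,t}$, we obtain for $x\le1$
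\begin{align*}
\var{w}{r}{J}\lesssim x^2+x\big(\var{w}{r}{J}+\var{U}{r}{J}\big).
\end{align*}
For small $\chi_0$, the term containing $w$ on the right can be absorbed.
\end{proof}

We now introduce the quantity that governs the size of the solution.

\begin{definition}
For $\chi>0$, let $N(\X,\chi)$ be the smallest integer $n$ such that every interval $I$ can be cut into at most $n$ intervals $J$ with $\var{\X}{p}{J}\le\chi|I|^\gamma$. We set
\begin{align*}
N_\mu(\X)=\min\{n\ge1:\ N(\X,n^{\mu-1})\le n\}.
\end{align*}
\end{definition}

In particular, $N_1(\X)=N(\X,1)$ is the number of greedy intervals from \cite{CLL13}, maximized over all H\"older rescalings of $\X$. The subadditivity of $|\X_{s,t}|$, and cutting $I$ into equal parts, show respectively that
\begin{align}\label{Nbounds}
\|\X\|_\gamma\le N_\mu(\X)^\mu,\qquad N_\mu(\X)\le1+\|\X\|_\gamma^{1/b}.
\end{align}

Fix a solution $Z=Y+U$ on $[0,T]$ and $\chi\in(0,\chi_0]$. Let $\mathfrak n$ be the smallest integer such that every $I$ can be cut into at most $\mathfrak n$ intervals $J$ with
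\begin{align}\label{good}
\var{\X}{p}{J}\le\chi|I|^\gamma\qquad\text{and}\qquad\var{U}{r}{J}\le|I|^\theta.
\end{align}
It is finite because $\X$ and $U$ are H\"older continuous. We also put
\begin{align*}
L=1+\sup_t|Z_t|_\alpha+[Y]<\infty.
\end{align*}
The constants in the next two lemmas do not depend on $\chi$.

\begin{lemma}\label{lem:Y}
We have $[Y]\lesssim\chi\mathfrak n$. Moreover, for every $I$ and every finite family of non-overlapping intervals $Q\subset I$,
\begin{align*}
\sum_Q\phi\big(|I|^{-\theta}y(Q)\big)\lesssim\chi\mathfrak n.
\end{align*}
\end{lemma}

\begin{proof}
Let $\ell=|I|$ and cut $I$ as in \eqref{good}. By \eqref{vw}, on each piece $J$,
\begin{align*}
\var{v}{p}{J}\lesssim\chi\ell^\gamma,\qquad\var{w}{r}{J}\lesssim\chi\ell^\theta.
\end{align*}
Thus $|Y_{s,t}|_{(\ell)}\lesssim\chi\ell^\theta$ for $s,t\in J$. If an interval $Q\subset I$ has $k$ cut points in its interior, it follows that $y(Q)\lesssim(k+1)\chi\ell^\theta$. Taking $Q=I$ proves the first claim. Since $\phi(x)\le rx$, the members of the family with $k\ge1$ contribute $\lesssim\chi\mathfrak n$ in total.

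Every other $Q$ lies in a single piece $J$, and $y(Q)\le|Q|^{\theta-\gamma}\var{v}{p}{Q}+\var{w}{r}{Q}$. We use $\phi(x)\le x^r$ and H\"older's inequality, noting that $(\theta-\gamma)r=1-r/p$. This gives
\begin{align*}
\sum_{Q\subset J}\phi(\ell^{-\theta}y(Q))\lesssim\ell^{-1}\Big(|J|^{1-r/p}\var{v}{p}{J}^r+\var{w}{r}{J}^r\Big)\lesssim\chi^r\le\chi.
\end{align*}
It remains to sum over the pieces $J$.
\end{proof}

\begin{lemma}\label{lem:U}
We have $\mathfrak n\le N(\X,\chi)+CL^{1/\mu}+C\chi\mathfrak n$.
\end{lemma}

\begin{proof}
Fix $I$ and let $\ell=|I|$. Cut $I$ from left to right into pieces with $\var{U}{r}{J}=\ell^\theta$ and a last piece with $\var{U}{r}{J}\le\ell^\theta$. Inside a piece all increments of $U$ are at most $\ell^\theta$, so $\phi$ acts on them as the $r$-th power. Hence there are at most $1+\Phi_I(U)$ pieces. The common refinement with a partition for $\X$ satisfies \eqref{good} and has at most $N(\X,\chi)+\Phi_I(U)$ pieces. By \eqref{U}, \eqref{phi} and Lemma \ref{lem:drift},
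\begin{align*}
\Phi_I(U)\lesssim L^{1/\mu}+\Phi_I(\K Y).
\end{align*}
It thus suffices to prove that $\Phi_I(\K Y)\lesssim\chi\mathfrak n$.

Let $\pi$ be a partition of $I$. Split the sum in \eqref{incr} into the part $\Sigma'_{s,t}$ with $a_j>\ell$ and the part $\Sigma''_{s,t}$ with $a_j\le\ell$. From $\bar y(Q_j(s))\le3[Y]a_j^\theta$ we get $\Sigma'_{s,t}\lesssim[Y](t-s)\ell^{\theta-1}$. Therefore
\begin{align*}
\sum_{[s,t]\in\pi}\phi(\ell^{-\theta}\Sigma'_{s,t})\lesssim[Y]\lesssim\chi\mathfrak n.
\end{align*}
To $\Sigma''$ we apply Jensen's inequality with weights proportional to $2^{-j\epsilon}$, and then \eqref{phi} with $c=(t-s)/a_j\le1$:
\begin{align*}
\sum_{[s,t]\in\pi}\phi(\ell^{-\theta}\Sigma''_{s,t})\lesssim\sum_{j:\,a_j\le\ell}2^{-j\epsilon}\sum_{\substack{[s,t]\in\pi\\t-s\le a_j}}\frac{t-s}{a_j}\,\phi\big(\ell^{-\theta}\bar y(Q_j(s))\big).
\end{align*}
The intervals of $\pi$ of length at most $a_j$ that start in a given $Q\in\mathcal Q_j$ have total length at most $2a_j$. So the inner sum is bounded by a constant times $\sum\phi(\ell^{-\theta}y(Q))$, summed over those $Q\in\mathcal Q_j$ that lie in the $2\ell$-neighbourhood $I^*$ of $I$ in $[0,T]$. Since $\ell\le|I^*|\le5\ell$, Lemma \ref{lem:Y} applied to $I^*$ bounds this by $C\chi\mathfrak n$, uniformly in $j$.
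\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $\mu$ be as in \eqref{mu} and the sentence following it. Then \eqref{eq} has a unique solution $Z$ on $[0,T]$, and the following holds with constants that do not depend on $z$ or $\X$.
\begin{itemize}
\item[(i)] In both cases,
\begin{align*}
\sup_{t\le T}|Z_t|_\alpha\le C\big(|z|_\alpha+N_\mu(\X)^\mu\big)\le C'\Big(1+|z|_\alpha+\|\X\|_\gamma^{\mu/(\mu+\gamma-1)}\Big).
\end{align*}
\item[(ii)] In case (A), $\|Z\|_{\mathcal D}\le C(1+\|\X\|_\gamma)\big(|z|_\alpha+N_\mu(\X)^\mu\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to prove the bounds for a given solution. They are uniform in $T$, so they exclude explosion.

By Lemma \ref{lem:conv}(iii),
\begin{align*}
|Z_t|_\alpha\lesssim|z|_\alpha+[Y]+\int_0^t(t-u)^{-\sigma}(1+|Z_u|_\alpha)\dd u.
\end{align*}
The singular Gr\"onwall lemma and Lemma \ref{lem:Y} give $L\lesssim1+|z|_\alpha+\chi\mathfrak n$. For $\chi$ below a fixed constant, Lemma \ref{lem:U} yields $\mathfrak n\lesssim N(\X,\chi)+L^{1/\mu}$. For all such $\chi$, therefore,
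\begin{align*}
L\lesssim1+|z|_\alpha+\chi N(\X,\chi)+\chi L^{1/\mu}.
\end{align*}
We choose $\chi=cL^{1-1/\mu}\le c$, with $c\le1$ so small that the last term is absorbed.

Let $n=N_\mu(\X)$. If $L\le n^\mu$, there is nothing to prove. Otherwise $\chi\le n^{\mu-1}$, and subdividing by means of \eqref{split} gives $N(\X,\chi)\le2n(n^{\mu-1}/\chi)^p$. Hence
\begin{align*}
\chi N(\X,\chi)\lesssim(n^\mu)^{1-\kappa}L^\kappa,\qquad\kappa=(p-1)\Big(\frac1\mu-1\Big).
\end{align*}
Here $0\le\kappa<1$, because $\mu+\gamma>1$. By Young's inequality,
\begin{align}\label{L}
L\lesssim|z|_\alpha+N_\mu(\X)^\mu.
\end{align}
Together with \eqref{Nbounds}, this proves (i).

For (ii), let $K=\|\X\|_\gamma$ and $h=t-s$. The term $\sup|G(Z)|_{\alpha-\gamma}$ is bounded by a constant. By \eqref{ibp},
\begin{align*}
Z_{s,t}=(S_h-\mathrm{id})Z_s+\int_s^tS_{t-u}F(Z_u)\dd u+S_hY_{s,t}-\int_0^hAS_aY_{t-a,t}\dd a.
\end{align*}
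Each term has $\B_{\alpha-\gamma}$-norm $\lesssim Lh^\gamma$, by \eqref{sem}, \eqref{semK} and $|S_hx|_{\alpha-\gamma}\lesssim h^{-\gamma}|x|_{(h)}$. It follows that
\begin{align*}
\|G(Z)\|_{\gamma,E}+\|Z^\#\|_{\gamma,\B_{\alpha-\gamma}}\lesssim L+K.
\end{align*}
Finally, $Z^\#_{s,t}=w_{s,t}+U_{s,t}$, and $\|U\|_{2\gamma,E}\lesssim L$ by Lemmas \ref{lem:drift} and \ref{lem:conv}. If $Kh^\gamma\le\chi_0$, then \eqref{vw} gives $|w_{s,t}|_W\lesssim(K^2+L)h^{2\gamma}$. Otherwise,
\begin{align*}
|w_{s,t}|_W\le|Y_{s,t}|_W+|v_{s,t}|_W\lesssim(L+K)h^\gamma\lesssim K(L+K)h^{2\gamma}.
\end{align*}
Thus $\|Z\|_{\mathcal D}\lesssim(1+K)(L+K)$, and we conclude with \eqref{Nbounds} and \eqref{L}.
\end{proof}

\section{Integrability and tail estimates}

Theorem \ref{thm:main} has the following immediate consequence. For bounded $G$ it contains the integrability statement of \cite[Theorem 2.13]{GVR23}, with no condition on a Cameron--Martin space and for all $\eta<\gamma$.

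\begin{corollary}
Let $z$ and $\X$ be random, with any joint law, and let $m\ge1$. If $|z|_\alpha\in L^m$ and $\|\X\|_\gamma\in L^{m\mu/b}$, then $\sup_t|Z_t|_\alpha\in L^m$. If $|z|_\alpha$ and $\|\X\|_\gamma$ have moments of all orders, then so does $\|Z\|_{\mathcal D}$ in case (A).
\end{corollary}

For Gaussian noise, $N_\mu(\X)$ has a much lighter tail than \eqref{Nbounds} suggests.

\begin{assumption}\label{ass:G}
The random weakly geometric $\gamma$-H\"older rough path $\X$ is defined on an abstract Wiener space $(\Omega,\CM,\P)$ of continuous paths. There is $q\in[1,p]$ with $1/p+1/q>1$ such that
\begin{align}\label{CM}
\var{h}{q}{I}\le C|I|^\gamma|h|_\CM\qquad\text{for all }h\in\CM\text{ and all }I.
\end{align}
For all $\omega$ in a set $\Omega_0$ of full measure and all $h\in\CM$, $\X(\omega+h)$ is the translation $T_h\X(\omega)$.
\end{assumption}

\begin{proposition}\label{prop:fbm}
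Let $\frac14<\gamma<H<1$. The canonical lift of a fractional Brownian motion $B^H$ satisfies Assumption \ref{ass:G} with $1/q=\min\{H+\frac12,1\}$.
\end{proposition}

\begin{proof}
Clearly $q\le p$ and $\gamma+1/q>1$. For $H\le\frac12$, the bound $\var{h}{q}{I}\le C|I|^H|h|_\CM$ is the Cameron--Martin embedding of \cite[Theorem 1.1]{FGGR16}. For $H>\frac12$ we argue componentwise and write $h_t=\mathbb{E}[\xi B^H_t]$ with $\|\xi\|_{L^2}=|h|_\CM$. The increments of $B^H$ are positively correlated, so for a partition of $I$ and any signs,
\begin{align*}
\sum\pm h_{s,t}\le|h|_\CM\Big\|\sum\pm B^H_{s,t}\Big\|_{L^2}\le|h|_\CM|I|^H.
\end{align*}
The translation property is \cite[Lemma 5.4]{CLL13}.
\end{proof}

\begin{theorem}\label{thm:tail}
Under Assumptions \ref{ass} and \ref{ass:G}, there are $c,C>0$, which also depend on the law of $\X$, such that for all $R>0$,
\begin{align*}
\P\Big(\sup_{t\le T}|Z_t|_\alpha>C|z|_\alpha+R\Big)\le Ce^{-cR^\nu},\qquad\nu=2-\frac2\mu\Big(1-\frac1q\Big).
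\end{align*}
For a fractional Brownian motion with $\frac14<\gamma<H<1$, this holds with $\nu=2-(1-2H)_+/\mu$. In particular, $\nu=\min\{1+2H,2\}$ if $\sigma<\theta$.
\end{theorem}

\begin{proof}
Choose $K$ such that $\mathcal A=\{\omega\in\Omega_0:\|\X(\omega)\|_\gamma\le K\}$ has probability at least $\frac12$. Let $\omega\in\mathcal A$, $h\in\CM$ and $n=2k$. Given $I$, take the common refinement of its partition into $k$ equal parts and the partition \eqref{split} for $h$. It has at most $n$ pieces $J$. By the translation estimate \cite[Lemma 3.1]{CLL13} and \eqref{CM},
\begin{align*}
\var{\X(\omega+h)}{p}{J}\le C\big(\var{\X(\omega)}{p}{J}+\var{h}{q}{J}\big)\le C\big(Kn^{-\gamma}+|h|_\CM n^{-1/q}\big)|I|^\gamma.
\end{align*}
Since $\gamma>1-\mu$, the right-hand side is at most $n^{\mu-1}|I|^\gamma$ once $n$ is large and $|h|_\CM\le cn^{\mu-1+1/q}=cn^{\mu\nu/2}$. In that case $N_\mu(\X(\omega+h))\le n$.

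By Borell's inequality \cite[Theorem D.4]{FV10}, the complement of $\mathcal A+\{h:|h|_\CM\le\varrho\}$ has probability at most $e^{-\varrho^2/2}$. Hence $\P(N_\mu(\X)>n)\le\exp(-cn^{\mu\nu})$ for all large even $n$. Theorem \ref{thm:main}(i) finishes the proof.
\end{proof}

\section{Optimality}

We now show that neither exponent can be improved. The mechanism is a resonance. When the solution has size $M$, a drift of linear growth can make it oscillate in $E$ with amplitude one and frequency $M^{1/\mu}$. If the noise oscillates at the same frequency, the solution grows further.

\begin{theorem}\label{thm:sharp}
Let $\gamma,\eta,\sigma,\theta$ be as in Assumption \ref{ass} and $\mu=\min\{1,1+\theta-\sigma\}$. There are a scale of Hilbert spaces and $A,F,G$ with $d=1$ that satisfy Assumption \ref{ass} in case (B), and also in case (A) if $\theta=2\gamma$, such that the solution with $z=0$ and $T=1$ has the following properties.
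\begin{itemize}
\item[(i)] Along a sequence of smooth paths $X$ with $\|\X\|_\gamma\to\infty$, we have $|Z_1|_\alpha\ge c\|\X\|_\gamma^{\mu/(\mu+\gamma-1)}$.
\item[(ii)] If $X=B^H$ with $H\in(\gamma,1)$ and $\nu=2-(1-2H)_+/\mu$, then $\P(|Z_1|_\alpha>R)\ge e^{-C_HR^\nu}$ for all large $R$.
\end{itemize}
\end{theorem}

\begin{proof}
Scalar paths are lifted by $X^k_{s,t}=(X_{s,t})^k/k!$, so that $\|\X\|_\gamma=\|X\|_\gamma$.
\smallskip

\emph{Step 1: the equation.} Let $\lambda_k=2^k$ if $\sigma>\theta$, and $\lambda_k=1$ otherwise. Let $\ell^2_\beta$ be the space of sequences with $|y|_\beta^2=\sum_k\lambda_k^{2(\beta-\alpha+\theta)}y_k^2<\infty$, and $\B_\beta=\R^3\times\ell^2_\beta$, with elements $(\tau,\xi,m,y)$. The operator $A$ vanishes on $\R^3$, and $(Ay)_k=-\lambda_ky_k$. Then \eqref{sem} holds.

Choose $\rho,\psi\in C_c^\infty((0,1))$ with $0\le\rho\le1$ and $\int\rho^2\psi'=1$. Recall that $b=\mu+\gamma-1\in(0,1)$, and let $c_0=(1-2^{-b})/4$. For an integer $l\ge3/b$, put
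\begin{align*}
k_0=\lceil bl\rceil,\qquad n_k=\lceil c_02^{k-b(l-k)}\rceil\quad(k_0\le k\le l).
\end{align*}
Then $c_02^{bk}\le n_k\le2^k$ and $\sum_kn_k2^{-k}\le\frac14+2^{1-k_0}\le\frac12$. We place consecutive intervals $I_k=[t_k,t_k+n_k2^{-k}]$, $k=k_0,\dots,l$, in $[\frac12,1]$ and define
\begin{align*}
f^l_k(t)=\sum_{i=0}^{n_k-1}\rho\big(2^k(t-t_k)-i\big),\qquad h_k(t)=\frac{2^{k\mu}}{n_k}\sum_{i=0}^{n_k-1}\psi\big(2^k(t-t_k)-i\big).
\end{align*}
Let $f^l$ be the smooth sequence-valued path with these coordinates and all others zero. Put
\begin{align*}
g^l=\dot f^l-Af^l,\qquad h^l(t)=2^{bl}\psi(2t)+\sum_{k=k_0}^lh_k(t).
\end{align*}
The function $g^l$ vanishes outside $\bigcup_kI_k$. With a constant $C_0$ independent of $k$ and $l$,
\begin{align}\label{force}
|g^l(t)|_{\alpha-\sigma}\le C_02^k\lambda_k^{\theta-\sigma}=C_02^{k\mu}\qquad(t\in I_k).
\end{align}

Let $\zeta\in C_c^\infty((2^{-b/2},2^{b/2}))$ equal one near $1$, and let $\varphi\in C_c^\infty(\R)$ satisfy $\varphi(x)=x$ on $[0,1]$. Let $\Pi_\varrho$ be the metric projection of $\ell^2_{\alpha-\sigma}$ onto its centred ball of radius $\varrho$. We set
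\begin{align*}
F(\tau,\xi,m,y)&=\Big(1,\,0,\,0,\,\Pi_{4C_0(|\xi|+|m|)}\sum_l\zeta(2^{-bl}\xi)g^l(\tau)\Big),\\
G(\tau,\xi,m,y)&=\Big(0,\,\rho(2\tau)^2,\,\varphi\big(|y|_{\alpha-\theta}^2\big),\,0\Big).
\end{align*}
The summands in $F$ have disjoint supports in $\xi$, and only finitely many are nonzero on a bounded set. Since $(\varrho,x)\mapsto\Pi_\varrho x$ is Lipschitz, $F$ is Lipschitz on bounded sets, and it has linear growth. The map $G$ belongs to $C_b^\infty(E;\R^3)$, so it satisfies the conditions in (A) and (B).
\smallskip

\emph{Step 2: the solution.} Fix $K$ and let $X=h^l+\omega$ with $\|\omega\|_\gamma\le K$. Constants may now depend on $K$. We claim that for large $l$ the solution is
\begin{align}\label{cand}
\tau_t=t,\qquad\xi_t=\int_0^t\rho(2u)^2\dd X_u,\qquad m_t=\int_0^t\sum_kf^l_k(u)^2\dd X_u,\qquad y_t=f^l(t).
\end{align}
The coefficient $G$ depends only on $(\tau,y)$ and acts only on $(\xi,m)$. Along \eqref{cand}, the rough integral is therefore the Young integral of a smooth function. It remains to check that the last component of $F$ equals $g^l(t)$.

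For $t\le\frac12$ both are zero. For $t\ge\frac12$ we have $\xi_t=2^{bl}+O(1)$, so the sum in $F$ equals $g^l(t)$. By \eqref{force}, the projection has no effect provided that
\begin{align}\label{need}
|\xi_t|+|m_t|\ge\tfrac142^{k\mu}\qquad(t\in I_k).
\end{align}
For $k=k_0$ this holds for large $l$ because $2^{k_0\mu}\le2\cdot2^{bl}$. Each of the $n_k$ periods in $I_k$ adds exactly $2^{k\mu}/n_k$ to $m$ through $h^l$, and an incomplete period adds $O(2^{k\mu}/n_k)=O(2^{k(\mu-b)})$. By partial integration, $\omega$ contributes $O(2^{-k\gamma})$ per complete or incomplete period. Up to the end of $I_k$, its contribution is thus $O(2^{k(1-\gamma)})=O(2^{k(\mu-b)})$. Consequently,
\begin{align*}
m_t\ge\sum_{j=k_0}^{k-1}2^{j\mu}-C2^{k(\mu-b)}\qquad(t\in I_k).
\end{align*}
Since $k_0\to\infty$ with $l$, this gives \eqref{need} for $k>k_0$ and large $l$. By uniqueness, \eqref{cand} is the solution, and the same computation shows that
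\begin{align}\label{big}
|Z_1|_\alpha\ge m_1\ge\tfrac122^{l\mu}.
\end{align}

\emph{Step 3: the cost.} The summands of $h^l$ have disjoint supports, so
\begin{align*}
\|h^l\|_\gamma\lesssim2^{bl}+\max_k\frac{2^{k(\mu+\gamma)}}{n_k}\lesssim2^{bl}.
\end{align*}
With $\omega=0$, \eqref{big} gives the inequality in (i). By \eqref{big} and Theorem \ref{thm:main}, $\|h^l\|_\gamma\to\infty$.

If $H\ge\frac12$, then (ii) holds because $\xi_1$ is a nondegenerate Gaussian variable. Let $H<\frac12$, and allow constants to depend on $H$. For $h\in C_c^\infty((0,1))$, the spectral representation of $B^H$ and H\"older's inequality give
\begin{align*}
|h|_\CM\lesssim\Big(\int|u|^{2H+1}|\hat h(u)|^2\dd u\Big)^{1/2}\lesssim\|h\|_{L^2}^{1/2-H}\|\dot h\|_{L^2}^{1/2+H}.
\end{align*}
Put $e=\mu+H-\frac12=\mu\nu/2$, and note that $e>b$. Then
\begin{align*}
|h_k|_\CM\lesssim2^{k(\mu+H)}n_k^{-1/2}\lesssim2^{ke+b(l-k)/2},\qquad\text{hence}\qquad|h^l|_\CM\lesssim2^{le}.
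\end{align*}
Choose $K$ such that the symmetric set $\mathcal A=\{\omega:\|\omega\|_\gamma\le K\}$ has probability at least $\frac12$. By \eqref{big}, the Cameron--Martin formula and symmetry,
\begin{align*}
\P\big(|Z_1|_\alpha\ge\tfrac122^{l\mu}\big)\ge\P(B^H\in h^l+\mathcal A)\ge e^{-|h^l|_\CM^2/2}\,\P(B^H\in\mathcal A)\ge\tfrac12\exp\big(-C2^{l\mu\nu}\big).
\end{align*}
Taking the smallest $l$ with $2^{l\mu}>2R$ proves (ii).
\end{proof}

\section{An application}

\begin{example}
On the torus $\mathbb{T}^n$, consider the viscous conservation law with nonlocal noise
\begin{align*}
\mathrm{d}u_t=\big(\Delta u_t+\operatorname{div}f(u_t)\big)\dd t+\sum_{i=1}^d\varphi_i\,g_i(k*u_t)\dd\mathbf{B}^{H,i}_t,\qquad u_0\in W^s_2(\mathbb{T}^n).
\end{align*}
Here $\frac14<H\le\frac12$ and $0\le s<2H$, the flux $f$ is Lipschitz, $g_i\in C_b^\infty(\R)$, the kernel $k$ is smooth and $\varphi_i\in L^2(\mathbb{T}^n)$. Take $\B_\beta=W^{2\beta}_2(\mathbb{T}^n)$, $\alpha=\eta=s/2$, $\sigma=(1+s)/2$, $\theta=1$ and $\max\{\eta,\frac14\}<\gamma<H$. The diffusion coefficient is of class $C_b^\infty$ from every Sobolev space to $L^2=\B_{\alpha-\eta}$. Hence case (B) applies, with $\mu=1$. For deterministic $u_0$, Theorem \ref{thm:tail} gives
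\begin{align*}
\P\Big(\sup_{t\le1}\|u_t\|_{W^s_2}>R\Big)\le C\exp\big(-cR^{1+2H}\big).
\end{align*}
With the same choice of spaces, \cite[Theorem 2.13]{GVR23} yields moments of all orders when $H>\frac13$ and $s<2H-\frac12$.
\end{example}

\end{document}
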